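\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\bo}{\mathfrak b}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\la}{\lambda}
\newcommand{\bLa}{{\boldsymbol\Lambda}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\ca}{\check\alpha}
\newcommand{\co}{\check\omega}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pa}{\partial}

\begin{document}

\title{On the Bethe ansatz for invariants in the Gaudin model}
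\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study completeness of the Bethe ansatz for the Gaudin model on the space of invariants in a tensor product of finite-dimensional irreducible modules over a simple Lie algebra.

In types A$_2$, B$_2$, G$_2$ we settle the question for arbitrary highest weights. For three or more nontrivial factors and generic evaluation parameters, the Bethe ansatz is complete unless all highest weights are multiples of $\rho$. In that case the number of missing eigenvectors is an $\sln_2$ multiplicity.

In arbitrary rank we reduce completeness to a condition on the individual factors. We deduce that, for every simple Lie algebra, the Bethe ansatz is complete if all factors but one are minuscule or of the smallest nontrivial dimension. This includes types E$_6$, E$_7$, E$_8$, F$_4$.
\end{abstract}

\maketitle

\section{Introduction}

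The Bethe ansatz produces eigenvectors of the Gaudin model of a simple Lie algebra $\g$ from solutions of a system of algebraic equations. The basic question is whether it is complete, that is, whether these eigenvectors form a basis. For generic evaluation parameters this is true for $\sln_2$ and arbitrary modules, see \cite{ScV}. In higher rank it was proved for products of one arbitrary module and vector representations: in type A (where dual vector representations are also allowed) in \cite{MV1}, in types B, C, D in \cite{LMV}, and in type G$_2$ by Lu and Mukhin in \cite{LM}. These proofs rest on explicit solutions for the product of an arbitrary module and the vector representation. In general completeness fails, see \cite{MV3}. By \cite{R}, the spectrum is always described by monodromy-free opers, but this does not tell which opers come from solutions of the Bethe ansatz equations.

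In this paper we study the last question for the space of invariants $(V_{\la^{(1)}}\otimes\dots\otimes V_{\la^{(n)}})^\g$. As far as we know, our results are the first completeness theorems for these equations with arbitrary highest weights beyond $\sln_2$, and the first with arbitrarily many factors in types E and F.

The results are as follows. Call a dominant weight $\la$ separable if the Bethe ansatz finds the one-dimensional space $(V_\la\otimes V_\la^*)^\g$. We prove that if all the weights but one are separable, then the Bethe ansatz is complete for generic evaluation parameters, see Theorem \ref{thm main}. In fact, for arbitrary distinct parameters, every eigenvalue is found by the Bethe ansatz after a generic M\"obius transformation. Two arbitrary weights cannot be allowed, see Proposition \ref{prop sharp}.

We show that all minuscule weights are separable, and that so is the highest weight of the smallest nontrivial module of any $\g$, see Theorem \ref{thm sep}. This gives a completeness theorem in all types, see Corollary \ref{cor all}. In rank two, and in particular for G$_2$, we count the Bethe vectors for all highest weights and identify the missing eigenvectors, see Theorem \ref{thm rank two}.

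For invariants, infinity is a regular point of the oper, and our method is to move it. As it moves, the Bethe roots sweep out curves in $\bP^1\times\bP^1$. The Bethe ansatz misses an eigenvector for all positions of infinity exactly when one of these curves has a multiple component. Such a component must meet the diagonal. It can do so only at the marked points, where its tangent directions are determined by a single highest weight.

We use the description of the Bethe ansatz by Miura opers from \cite{F,MV2} and the solution of the Toda equations by matrix coefficients from \cite{LS}. The idea of intersecting a correspondence with the diagonal and passing to monomial curves comes from the study of tangentially degenerate space curves, see \cite{K,BP}. Our treatment of minuscule weights uses sign rules for the indefinite Toda lattice of the kind found in \cite{CK}.

All our theorems concern the Bethe ansatz equations of total weight zero. They give Bethe eigenbases in spaces of singular vectors of any weight $\mu$, see Remark \ref{rem sing}. However, we make no claim about the different system of equations in which $\mu\ne0$ is kept at infinity, so our results do not contain those of \cite{MV1,LMV,LM}. Nor do we classify the separable weights in rank greater than two.

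The paper is organized as follows. Sections \ref{sec lie} and \ref{sec gaudin} contain notation and the known facts which we use. The results are stated in Section \ref{sec results}. In Section \ref{sec tau} we study the tau functions of an oper, and in Section \ref{sec proofs} we give the proofs. Appendix \ref{app} lists explicit solutions in types B, F$_4$, and E$_8$.

\section{Simple Lie algebras}\label{sec lie}

\subsection{Roots and weights}
Let $\g$ be a complex simple Lie algebra of rank $r$, and let $I=\{1,\dots,r\}$. Denote the simple roots, simple coroots, fundamental weights and fundamental coweights by $\alpha_i,\ca_i,\omega_i,\co_i$, $i\in I$. Put $a_{ij}=\langle\alpha_j,\ca_i\rangle$. We call $i,j$ \emph{adjacent} if $a_{ij}<0$. Let $Q$ be the root lattice, $\hgt$ the height function on $Q$, and $W$ the Weyl group with longest element $w_0$.

For a weight $\la$ put $\la_i=\langle\la,\ca_i\rangle$ and $\la^*=-w_0\la$. Define $i^*$ by $\omega_{i^*}=\omega_i^*$. For a dominant integral weight $\la$, let $V_\la$ be the irreducible module with highest weight $\la$. Such a weight $\la\neq0$ is \emph{minuscule} if $\langle\la,\ca\rangle\le1$ for all coroots $\ca$. In this case all weights of $V_\la$ lie in $W\la$.

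For $J\subset I$, let $R_J^+$ be the set of positive roots supported on $J$, let $2\rho_J$ be their sum, and let $w_J$ be the longest element of the corresponding Weyl group. The vector $2\rho_J$ is the only linear combination of the $\alpha_j$, $j\in J$, whose pairing with each $\ca_j$, $j\in J$, equals $2$. We write $\rho=\rho_I$ and
\[
2\rho=\sum_{i\in I}m_i\alpha_i .
\]

\subsection{The Langlands dual group}
Let $G$ be the simply connected group whose Lie algebra is Langlands dual to $\g$. Its simple roots are the $\ca_i$. Let $E_i,F_i$ be its Chevalley generators, $B,B_-$ the Borel subgroups with Lie algebras $\bo,\bo_-$, and $N,N_-$ their unipotent radicals. We write $\dot w\in G$ for a representative of $w\in W$.

Let $L_i$ be the irreducible $G$-module with highest weight $\co_i$ and highest weight vector $v_i$. Let $\Delta_i(g)$ be the coefficient of $v_i$ in $gv_i$. If $\Delta_i(g)\ne0$ for all $i$, then $g=g_-g_0g_+$ with $g_-\in N_-$, $g_+\in N$, and $g_0$ in the maximal torus. Moreover,
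\begin{equation}\label{gauss}
\ca_i(g_0)=\prod_{j\in I}\Delta_j(g)^{a_{ij}}.
\end{equation}

\begin{lem}[{\cite[Theorem 5.8]{BZ}}]\label{lem pos}
Let $w\in W$. A basis vector of the weight space of $L_i$ of weight $w\co_i$ can be chosen so that its coefficient in $F_{j_1}\cdots F_{j_k}v_i$ is nonnegative for every word $j_1,\dots,j_k$. \qed
\end{lem}

At least one of these coefficients is positive, since the vectors $F_{j_1}\cdots F_{j_k}v_i$ span $L_i$. We normalize the invariant pairing $L_{i^*}\times L_i\to\C$ so that all numbers $(v_{i^*},F_{j_1}\cdots F_{j_k}v_i)$ are nonnegative. The function $g\mapsto(v_{i^*},gv_i)$ is a nonzero multiple of $\Delta_i(\dot w_0^{-1}g)$.

\section{Gaudin model}\label{sec gaudin}

\subsection{Bethe algebra and horizontal curves}
Let $\bLa=(\la^{(1)},\dots,\la^{(n)})$ be a sequence of dominant integral weights, and let $\bz=(z_1,\dots,z_n)$ be a sequence of distinct complex numbers. Put $V_\bLa=\bigotimes_sV_{\la^{(s)}}$. The Bethe algebra $\cB$ of \cite{FFR} is a commutative algebra which contains the Gaudin Hamiltonians. It acts on $V_\bLa$ through the evaluation parameters $\bz$ and preserves $(V_\bLa)^\g$. We assume throughout that
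\[
\sum_{s=1}^n\la^{(s)}=\sum_{i\in I}l_i\alpha_i,\qquad l_i\in\Z_{\ge0},
\]
since otherwise $(V_\bLa)^\g=0$.

A holomorphic map $\phi:\bP^1\to G/B$ is a \emph{horizontal curve} if, for a local coordinate $x$ and a local lift $\phi(x)=g(x)B$,
\begin{equation}\label{hor}
g^{-1}g'\in\sum_{i\in I}c_i(x)F_i+\bo,\qquad c_i\not\equiv0 .
\end{equation}
The \emph{weight} of $\phi$ at a point is the dominant weight $\la$ such that $c_i$ vanishes there to order $\la_i$. The point is \emph{regular} if $\la=0$. Let $\cH_{\bLa,\bz}$ be the set of horizontal curves which have weight $\la^{(s)}$ at $z_s$ and are regular elsewhere, including at $\infty$, taken up to the left action of $G$. The same definition makes sense if some $z_s=\infty$, and it is invariant under M\"obius transformations.

The map $\phi\mapsto\pa_x+g^{-1}g'$ identifies $\cH_{\bLa,\bz}$ with the set of monodromy-free opers which have regular singularities with residues $\la^{(s)}$ at $z_s$ and no other singularities, see \cite[Section 2]{F}. In these terms the theorem of Rybnikov for invariants reads as follows.

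\begin{thm}[\cite{R}]\label{thm R}
The joint eigenvalues of $\cB$ on $(V_\bLa)^\g$ are in bijection with $\cH_{\bLa,\bz}$. If $\bz$ is generic or real, then $\cB$ is diagonalizable with simple spectrum, so that $|\cH_{\bLa,\bz}|=\dim(V_\bLa)^\g$. \qed
\end{thm}

Let $d_i$ be the degree of the composition of $\phi\in\cH_{\bLa,\bz}$ with the map $G/B\to\bP(L_i)$. The forms $c_i\,dx$ glue to a section of a line bundle of degree $\sum_ja_{ij}d_j-2$. Counting its zeros, we get
\begin{equation}\label{degree}
\sum_{i\in I}d_i\alpha_i=\sum_{s=1}^n\la^{(s)}+2\rho,\qquad\text{that is,}\qquad d_i=l_i+m_i .
\end{equation}

\subsection{Bethe ansatz}
Put $T_i(x)=\prod_s(x-z_s)^{\la^{(s)}_i}$. Let $\by=(y_1,\dots,y_r)$, where $y_i=\prod_{a=1}^{l_i}(x-t^{(i)}_a)$. We call $\by$ \emph{generic} if each $y_i$ has simple roots and has no common root with $T_i$ or with $y_j$ for $j$ adjacent to $i$. A \emph{solution of the Bethe ansatz equations} is a generic tuple $\by$ such that
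\begin{equation}\label{bae}
\sum_{s=1}^n\frac{\la^{(s)}_i}{t^{(i)}_a-z_s}-\sum_{(j,b)\ne(i,a)}\frac{a_{ij}}{t^{(i)}_a-t^{(j)}_b}=0\qquad\text{for all } i,a,
\end{equation}
where terms with zero numerator are omitted. For a generic tuple, \eqref{bae} says that the functions $T_i\prod_{j\in I}y_j^{-a_{ij}}$ have no residues. The value of the weight function of \cite{SV} at a solution is a well-defined vector in $V_\bLa$, called the \emph{Bethe vector}, see \cite{MV1}.

\begin{thm}[\cite{FFR,F,MV2,V}]\label{thm BA}
Let $\by$ be a solution of the Bethe ansatz equations.
\begin{enumerate}
\item There is a curve $\phi_\by\in\cH_{\bLa,\bz}$ of the form $\phi_\by(x)=U(x)B$, where $U(x)\in N_-$ and
\begin{equation}\label{miura}
U^{-1}U'=\sum_{i\in I}T_i\prod_{j\in I}y_j^{-a_{ij}}\,F_i .
\end{equation}
\item The Bethe vector lies in $(V_\bLa)^\g$, and $\cB$ acts on it by the eigenvalue corresponding to $\phi_\by$.
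\item If the solution is isolated, then the Bethe vector is nonzero. \qed
\end{enumerate}
\end{thm}

\begin{rem}
The definition allows the coincidences among the $t^{(i)}_a$ and $z_s$ which do not create poles in \eqref{bae}. Part (2) is often stated without such coincidences, and the general case follows by continuity. Namely, add $\sum_il_i$ new marked points carrying Verma modules. Equations \eqref{bae} are linear in their highest weights, with Cauchy matrices of full rank. Thus any nearby tuple is a solution for suitable small highest weights. Now let the tuple tend to $\by$, so that these weights tend to zero, and project to the trivial modules.
\end{rem}

We will see in Proposition \ref{prop roots} that the map $\by\mapsto\phi_\by$ is injective. Hence there are finitely many solutions, and their Bethe vectors are linearly independent. We say that the Bethe ansatz is \emph{complete} for $(\bLa,\bz)$ if they form a basis of $(V_\bLa)^\g$.

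\section{Completeness of Bethe ansatz}\label{sec results}

\subsection{Separable weights}
We call a dominant integral weight $\la$ \emph{separable} if the Bethe ansatz equations for $\bLa=(\la,\la^*)$ have a solution. This does not depend on $\bz$, since \eqref{bae} is invariant under affine transformations. For $\epsilon\in\C$ with $\epsilon z_s\neq1$ for all $s$, put
\[
\bz^\epsilon=\Big(\frac{z_1}{1-\epsilon z_1},\dots,\frac{z_n}{1-\epsilon z_n}\Big).
\]

\begin{thm}\label{thm main}
Suppose that at most one of the weights $\la^{(1)},\dots,\la^{(n)}$ is not separable.
\begin{enumerate}
\item Let $\bz$ be arbitrary. For all but finitely many $\epsilon$, each joint eigenvalue of $\cB$ on $(V_\bLa)^\g$ with parameters $\bz^\epsilon$ is the eigenvalue of exactly one Bethe vector. If $\bz$ is real, then the Bethe ansatz is complete for $(\bLa,\bz^\epsilon)$.
\item The Bethe ansatz is complete for $(\bLa,\bz)$ with generic $\bz$.
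\end{enumerate}
\end{thm}

\begin{thm}\label{thm sep}
All minuscule weights are separable. For every $\g$, the highest weight of a nontrivial irreducible module of the smallest dimension is separable.
\end{thm}

These theorems are proved in Sections \ref{sec proof main} and \ref{sec proof sep}. Together they give the following statement.

\begin{cor}\label{cor all}
Let $\g$ be any simple Lie algebra and $\la$ any dominant integral weight. Let each of $M_1,\dots,M_k$ be a minuscule module or a nontrivial irreducible module of the smallest dimension. Then, for generic evaluation parameters, the Bethe vectors form a basis of $(V_\la\otimes M_1\otimes\dots\otimes M_k)^\g$. \qed
\end{cor}

\begin{rem}\label{rem sing}
The space of singular vectors of weight $\mu$ in $M=M_1\otimes\dots\otimes M_k$ is the space of invariants in $V_{\mu^*}\otimes M$, with $V_{\mu^*}$ placed at infinity. The action of the Bethe algebra on invariants is projectively invariant, see for example \cite{IKR}, so we can move this point to $\C$. Thus Corollary \ref{cor all} diagonalizes the Gaudin model on all of $M$. An example is any tensor power of the adjoint module of E$_8$.
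\end{rem}

One cannot allow two arbitrary weights, however many minuscule factors are present.

\begin{prop}\label{prop sharp}
Let $\g=\sln_5$ and $k\ge1$. Let $\bLa$ consist of $\omega_1+\omega_2+\omega_3$, $k\omega_1+\omega_2+\omega_3+\omega_4$, and $k$ copies of $\omega_4$. Then there is no $\bz$ for which the Bethe ansatz is complete for $(\bLa,\bz)$.
\end{prop}

The proposition is proved in Section \ref{sec proof sharp}.

\subsection{Lie algebras of rank two}
In rank two we obtain the full answer. Let $S_k$ denote the irreducible $\sln_2$-module of dimension $k+1$.

\begin{thm}\label{thm rank two}
Let $\g$ be of type $\mathrm A_2$, $\mathrm B_2$, or $\mathrm G_2$.
\begin{enumerate}
\item A weight $\la$ is separable if and only if $\gcd(\la_1+1,\la_2+1)=1$.
\item Let $n\ge3$, let all $\la^{(s)}$ be nonzero, and let $\bz$ be generic. If some $\la^{(s)}$ is not a multiple of $\rho$, then the Bethe ansatz is complete for $(\bLa,\bz)$. If $\la^{(s)}=k_s\rho$ for all $s$, then the number of Bethe vectors is
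\[
\dim(V_\bLa)^\g-\dim(S_{k_1}\otimes\dots\otimes S_{k_n})^{\sln_2}.
\]
The missing eigenvectors are those whose horizontal curves come from the principal $\mathrm{SL}_2$ in $G$.
\end{enumerate}
\end{thm}

The theorem is proved in Section \ref{sec proof two}.

\section{Tau functions}\label{sec tau}

\subsection{Behavior along the diagonal}
Let $\phi$ be a horizontal curve with local lifts $g$. Define its \emph{tau functions} by
\[
\tau_i(x,u)=\big(g(u)v_{i^*},\,g(x)v_i\big),\qquad i\in I .
\]
A change of the lifts multiplies $\tau_i$ by an invertible function. Thus $\tau_i$ is a section of the line bundle of bidegree $(d_i,d_{i^*})$ on $\bP^1\times\bP^1$. It does not change if $\phi$ is translated by an element of $G$.

Let $x$ be a coordinate centered at a point of weight $\la$. After a translation we have $\phi(x)=U(x)B$, where $U(x)\in N_-$, $U(0)=1$, and $U^{-1}U'=\sum_jc_jF_j$ with $c_j=x^{\la_j}(1+O(x))$. Solving this equation by iteration, we get
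\begin{equation}\label{dyson}
U(u)^{-1}U(x)=\sum_{k\ge0}(x-u)^k\sum_{j_1,\dots,j_k}F_{j_1}\cdots F_{j_k}\int\limits_{0<\xi_1<\dots<\xi_k<1}\ \prod_{a=1}^kc_{j_a}\big(\xi_ax+(1-\xi_a)u\big)\,d\xi .
\end{equation}
Let $U_\la$ be the solution with $c_j=x^{\la_j}$. It is a polynomial in $x$, so $\phi_\la(x)=U_\la(x)B$ is a horizontal curve on $\bP^1$. We denote the tau functions of $\phi_\la$, computed with the lift $U_\la$, by $\tau^\la_i$. By a \emph{fiber} we mean a fiber of either projection of $\bP^1\times\bP^1$ to $\bP^1$.

\begin{lem}\label{lem local}
\begin{enumerate}
\item We have $\tau_i^\la=(x-u)^{m_i}P_i^\la(x,u)$, where $P^\la_i$ is a binary form of degree $\langle\la+\la^*,\co_i\rangle$ all of whose coefficients are positive.
\item The divisor of $\tau_i$ is the sum of $m_i$ times the diagonal and an effective divisor $D_i$. If $x_0$ has weight $\la$, then $D_i$ has a local equation at $(x_0,x_0)$ whose lowest homogeneous term is $P_i^\la$.
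\item The divisor $D_i$ does not pass through $(x_0,x_0)$ if $x_0$ is regular. Its tangent cones at points of the diagonal do not contain the diagonal, and $D_i$ contains no fiber.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\tau_i=(v_{i^*},U(u)^{-1}U(x)v_i)$. Only the words with $\sum_a\ca_{j_a}=\co_i-w_0\co_i$ contribute. For such a word,
\[
k=\langle\rho,\co_i-w_0\co_i\rangle=m_i,\qquad\sum_a\la_{j_a}=\langle\la+\la^*,\co_i\rangle .
\]
For $c_j=x^{\la_j}$, the integral in \eqref{dyson} is a form of the latter degree with positive coefficients. For general $c_j$, this form is the lowest term of the integral. Now (1) and (2) follow from Lemma \ref{lem pos}.

The form $P_i^0$ is a nonzero constant, and $P^\la_i$ is not divisible by $x$, $u$, or $x-u$. Since every fiber meets the diagonal, this gives (3).
\end{proof}

\begin{lem}\label{lem order}
Let $x_0$ be a regular point of $\phi$ and let $h\in G$. Suppose that $\Delta_i(hg(x))$ vanishes at $x_0$ to order at least $m_i$ for all $i$. Then $h\phi(x_0)=\dot w_0B$.
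\end{lem}

\begin{proof}
Write $h\phi(x_0)=b\dot wB$ with $b\in B_-$. Then $\dot w^{-1}b^{-1}h\phi(x)=U(x)B$, where $U(x)\in N_-$ and $U(x_0)=1$. Up to an invertible factor, $\Delta_i(hg(x))$ is the component of weight $w^{-1}\co_i$ in $U(x)v_i$. By \eqref{dyson} and Lemma \ref{lem pos}, it vanishes to order exactly $\langle\rho,\co_i-w^{-1}\co_i\rangle$. This number is less than $m_i$ unless $w^{-1}\co_i=w_0\co_i$. Hence $w=w_0$, and $B_-\dot w_0B/B$ is a single point.
\end{proof}

\subsection{Toda equations}
The following identity is well known, cf.\ \cite{LS}.

\begin{lem}\label{lem toda}
In the notation of \eqref{hor}, there are nonzero constants $\kappa_i$ such that
\begin{equation}\label{toda}
\pa_x\pa_u\log\tau_i=\kappa_i\,c_i(x)\,c_{i^*}(u)\prod_{j\in I}\tau_j^{-a_{ij}} .
\end{equation}
\end{lem}

\begin{proof}
Put $h=\dot w_0^{-1}g(u)^{-1}g(x)$, so that $\tau_i$ is a multiple of $\Delta_i(h)$. For generic $x,u$, write $h=h_-h_0h_+$ and define $e_i(x,u)$ by $h_+F_iv_i=F_iv_i+e_iv_i$. By \eqref{hor}, $\pa_x\log\Delta_i(h)-c_i(x)e_i$ does not depend on $u$.

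Again by \eqref{hor}, $(\pa_uh)h^{-1}\in\sum_j\kappa'_jc_{j^*}(u)E_j+\bo_-$ with nonzero constants $\kappa_j'$. This set is stable under conjugation by $N_-$. Therefore
\[
(\pa_uh_+)h_+^{-1}=\sum_j\kappa_j'c_{j^*}(u)\,\ca_j(h_0)^{-1}E_j,
\]
and $\pa_ue_i=\kappa'_ic_{i^*}(u)\ca_i(h_0)^{-1}$. It remains to use \eqref{gauss}.
\end{proof}

\begin{lem}\label{lem mult}
Let $C$ be an irreducible component of $\bigcup_iD_i$. Let $k_i$ be its multiplicity in $D_i$, and put $J=\{i\mid k_i>0\}$. Then $\sum_ik_i\alpha_i=2\rho_J$. In particular, $k_i\ge2$ for some $i$ if and only if $J$ contains two adjacent indices.
\end{lem}

\begin{proof}
The curve $C$ is not a fiber. So at its generic point it has a local equation $R$ with $\pa_xR\cdot\pa_uR\ne0$, and the factors $c_i(x)$, $c_{i^*}(u)$ do not vanish. For $i\in J$, the left side of \eqref{toda} has a pole of order exactly $2$ along $C$. Hence $\sum_ja_{ij}k_j=2$ for all $i\in J$, which gives both statements.
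\end{proof}

We call $\phi$ \emph{nondegenerate} if all the divisors $D_i$ are reduced, and \emph{degenerate} otherwise. By Lemma \ref{lem mult}, $\phi$ is degenerate if and only if $D_i$ and $D_j$ have a common component for some adjacent $i,j$. This property is invariant under M\"obius transformations.

\subsection{Bethe roots}
Let $\phi\in\cH_{\bLa,\bz}$, where $\bz\in\C^n$. By \eqref{degree} and Lemma \ref{lem local}, the restriction of $D_i$ to the fiber $u=\infty$ is a divisor of degree $l_i$ on $\C$. Let $y_i^\phi$ be the monic polynomial with this divisor, and put $\by^\phi=(y_i^\phi)_{i\in I}$.

\begin{prop}\label{prop roots}
If $\by^\phi$ is generic, then it is a solution of the Bethe ansatz equations and its curve is $\phi$. Conversely, if $\by$ is a solution and $\phi=\phi_\by$, then $\by=\by^\phi$.
\end{prop}

\begin{proof}
Principal $B$-bundles on the affine line are trivial. So $\phi$ has a polynomial lift $g$ on $\C$, and we can choose it with $c_i=T_i$. Put $f_i=\Delta_i(g)$. If all $f_i$ are nonzero, then $\phi=g_-B$ with a rational function $g_-$, and \eqref{gauss} gives
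\begin{equation}\label{gminus}
g_-^{-1}g_-'=\sum_{i\in I}T_i\prod_{j\in I}f_j^{-a_{ij}}\,F_i .
\end{equation}

Translate $\phi$ so that $\phi(\infty)=\dot w_0B$. Then $f_i$ is proportional to $y_i^\phi$. The coefficient of $F_i$ in \eqref{gminus} is the derivative of the coefficient of $F_iv_i$ in $g_-v_i$, so it has no residues. If $\by^\phi$ is generic, this is \eqref{bae}. A translation by the torus makes the $f_i$ monic and turns \eqref{gminus} into \eqref{miura}.

Conversely, let $\phi=UB$ with $U$ as in \eqref{miura}. Then $U=g_-$. Since the Cartan matrix is invertible, a comparison with \eqref{gminus} shows that $f_i$ is proportional to $y_i$. By \eqref{degree}, the section $\Delta_i(g)$ vanishes to order $d_i-l_i=m_i$ at the regular point $\infty$. By Lemma \ref{lem order}, $\phi(\infty)=\dot w_0B$. Hence $\by=\by^\phi$.
\end{proof}

The transformation $x\mapsto x/(1-\epsilon x)$ identifies $\cH_{\bLa,\bz}$ with $\cH_{\bLa,\bz^\epsilon}$ and sends $1/\epsilon$ to $\infty$.

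\begin{cor}\label{cor count}
A degenerate curve is never of the form $\phi_\by$. For all but finitely many $\epsilon$, the map $\by\mapsto\phi_\by$ is a bijection from the set of solutions for $(\bLa,\bz^\epsilon)$ to the set of nondegenerate curves in $\cH_{\bLa,\bz}$.

If the number of nondegenerate curves equals $N$ for generic $\bz$, then the number of solutions equals $N$ for generic $\bz$.
\end{cor}

\begin{proof}
A multiple component of $D_i$ is not a fiber, so it meets every fiber. Thus $y_i^\phi$ has a multiple root, and the first claim follows from Proposition \ref{prop roots}.

Let $\phi$ be nondegenerate. The divisors $D_i$ are reduced and contain no fibers, and adjacent ones have no common component. So, for all but finitely many $\epsilon$, their restrictions to the fiber $u=1/\epsilon$ are reduced, avoid the points $z_s$, and are disjoint for adjacent indices. The set $\cH_{\bLa,\bz}$ is finite by Theorem \ref{thm R}. The second claim now follows from Proposition \ref{prop roots}.

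The set of $\bz$ with exactly $N$ solutions is constructible. It is dense, because $\bz^\epsilon\to\bz$ as $\epsilon\to0$. So it contains a nonempty Zariski open set.
\end{proof}

\begin{cor}\label{cor sep}
The following conditions are equivalent: $\la$ is separable; $\phi_\la$ is nondegenerate; all the forms $P_i^\la$ are squarefree.
\end{cor}

\begin{proof}
By \eqref{dyson} and Lemma \ref{lem pos}, the polynomial $U_\la(x)v_i$ has degree $\langle\la+\la^*+2\rho,\co_i\rangle$. By \eqref{degree}, $\phi_\la$ has weight $\la^*$ at $\infty$. Since $\dim(V_\la\otimes V_{\la^*})^\g=1$, Theorem \ref{thm R} shows that $\phi_\la$ is the only curve with weights $\la,\la^*$ at $0,\infty$ and no other nonregular points. Its divisor $D_i$ is the closure of the divisor of $P_i^\la$ in $\C^2$, as $D_i$ contains no fiber. It remains to apply Corollary \ref{cor count}.
\end{proof}

\section{Proofs of the main results}\label{sec proofs}

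\subsection{Proof of Theorem \ref{thm main}}\label{sec proof main}
By Theorems \ref{thm R}, \ref{thm BA} and Corollary \ref{cor count}, it is enough to show that every $\phi\in\cH_{\bLa,\bz}$ is nondegenerate.

Suppose that $C$ is a multiple irreducible component of some $D_i$. Let $(a,b)$ be its bidegree. Since $C$ is not a fiber, we have $a,b\ge1$. The intersection number of $C$ with the diagonal is $a+b$.

By Lemma \ref{lem local}, $C$ meets the diagonal only at points $(z_s,z_s)$. At such a point, the square of the lowest term of a local equation of $C$ divides $P_i^{\la^{(s)}}$. By Corollary \ref{cor sep}, the weight $\la^{(s)}$ is not separable. So $C$ meets the diagonal at a single point.

The tangent cone of $C$ at this point does not contain the diagonal. Therefore the multiplicity of $C$ at this point equals $a+b$. But this multiplicity is at most the intersection number of $C$ with either fiber through the point. We get $a+b\le\min(a,b)$, a contradiction. \qed

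\subsection{Proof of Theorem \ref{thm rank two}}\label{sec proof two}
\begin{lem}\label{lem birational}
In rank two, a horizontal curve $\phi$ is nondegenerate if and only if it is birational onto its image.
\end{lem}

\begin{proof}
If $\phi$ is not birational onto its image, then $\phi(x)=\phi(u)$ along an irreducible curve other than the diagonal. Both tau functions vanish on this curve, so $\phi$ is degenerate.

Conversely, let $C$ be a common component of $D_1$ and $D_2$. By Lemma \ref{lem mult}, $\tau_i$ vanishes along $C$ to order $m_i$ for $i=1,2$. Let $(x_0,u_0)$ be a generic point of $C$. Then $x_0$ is regular and $x_0\ne u_0$. Lemma \ref{lem order} with $h=\dot w_0^{-1}g(u_0)^{-1}$ gives $\phi(x_0)=\phi(u_0)$.
\end{proof}

We prove part (1). By \eqref{dyson}, the entries of $U_\la(x)$ are polynomials in $x^{\la_1+1}$ and $x^{\la_2+1}$. The coefficient of $F_iv_i$ in $U_\la(x)v_i$ equals $x^{\la_i+1}/(\la_i+1)$. So $\phi_\la$ is birational onto its image if and only if $\gcd(\la_1+1,\la_2+1)=1$. Now use Corollary \ref{cor sep}.

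We prove part (2). Let $\phi\in\cH_{\bLa,\bz}$ be degenerate. By Lemma \ref{lem birational} and L\"uroth's theorem, $\phi=\psi\circ f$. Here $\psi$ is a horizontal curve and $f:\bP^1\to\bP^1$ has degree $d\ge2$. The degree $d$ is bounded in terms of $\bLa$ by \eqref{degree}. Suppose that $f$ has local degree $e$ at $x$ and that $\psi$ has weight $\mu$ at $f(x)$. Then the weight $\la$ of $\phi$ at $x$ is given by
\begin{equation}\label{pullback}
\la+\rho=e(\mu+\rho).
\end{equation}
Thus the set $S=\{f(z_1),\dots,f(z_n)\}$ consists of the critical values of $f$ and the nonregular points of $\psi$.

We claim that $|S|=n$ if $\bz$ is generic. If $|S|\le2$, then $f=x^d$ in suitable coordinates, and $n\le|f^{-1}(S)|=2$. So $|S|\ge3$. For a given $S$, there are finitely many coverings of bounded degree branched only over $S$. Hence the configurations $\bz\subset f^{-1}(S)$ depend on at most $|S|-3$ parameters up to M\"obius transformations. A generic configuration depends on $n-3$ parameters, which proves the claim.

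So each point of $S$ has exactly one preimage among the $z_s$. By \eqref{pullback}, all preimages of a nonregular point of $\psi$ are among the $z_s$. Therefore $f$ is totally ramified over each such point. If there were two such points, then by the Riemann--Hurwitz formula $f$ would have no other critical values. Then $S$ would consist of these two points, contrary to $n\ge3$.

Thus $\psi$ has at most one nonregular point. Since $(V_\mu)^\g=0$ for $\mu\ne0$, Theorem \ref{thm R} shows that $\psi$ has none, and that $\psi$ is a translate of
\[
\phi_0(x)=\exp\big(x(F_1+F_2)\big)B .
\]
By \eqref{pullback}, $\la^{(s)}=k_s\rho$ for all $s$, where $k_s+1$ is the local degree of $f$ at $z_s$, and $f$ has no other critical points.

Conversely, for every such $f$ the curve $\phi_0\circ f$ is a degenerate element of $\cH_{\bLa,\bz}$. The map $\phi_0$ is an embedding which is equivariant for the principal $\mathrm{SL}_2$. So $f$ and $\tilde f$ give the same element of $\cH_{\bLa,\bz}$ if and only if they differ by a M\"obius transformation of the target. The classes of such maps $f$ are exactly the horizontal curves for $\sln_2$ with weights $k_s$ at $z_s$. By Theorem \ref{thm R}, for generic $\bz$ their number is $\dim(S_{k_1}\otimes\dots\otimes S_{k_n})^{\sln_2}$. Part (2) now follows from Theorem \ref{thm R} and Corollary \ref{cor count}. \qed

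\subsection{Proof of Theorem \ref{thm sep}}\label{sec proof sep}
Let $\la$ be minuscule. We show that all roots of the polynomials $P_i^\la(1,u)$ are negative and simple. By Corollary \ref{cor sep}, this implies that $\la$ is separable.

Put $Y_i(u)=\tau_i^\la(1,u)=(1-u)^{m_i}P_i^\la(1,u)$. Since $\tau_i^\la$ is homogeneous, \eqref{toda} becomes
\begin{equation}\label{toda1}
-\big(uY_i'/Y_i\big)'=\kappa_i\,u^{\la_i^*}\prod_{j\in I}Y_j^{-a_{ij}} .
\end{equation}
Near a real root $u_0$ of $Y_i$, the left side has the sign of $u_0$. All $Y_j$ are positive on $[0,1)$, so taking $u_0=1$ we get $\kappa_i>0$.

Let $0>u_1>\dots>u_K$ be the distinct negative roots of $\prod_iY_i$. Put $J_k=\{i\mid Y_i(u_k)=0\}$. By Lemma \ref{lem mult}, the multiplicity of $u_k$ as a root of $Y_i$ is the coefficient of $\alpha_i$ in $2\rho_{J_k}$. Put
\[
\beta_k=2\rho_{J_1}+\dots+2\rho_{J_k},\qquad\beta_0=0 .
\]
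Let $\gamma=\sum_i\gamma_i\alpha_i$, where $\gamma_i$ is the number of roots of $Y_i$ in the open upper half-plane, counted with multiplicity. By Lemma \ref{lem local}(1),
\begin{equation}\label{total}
\la+\la^*=\beta_K+2\gamma .
\end{equation}
Just to the right of $u_k$, the right side of \eqref{toda1} has the sign $(-1)^{\langle\la^*-\beta_{k-1},\ca_i\rangle}$. For $i\in J_k$ the left side is negative there. Hence
\begin{equation}\label{odd}
\langle\la^*-\beta_{k-1},\ca_i\rangle\ \text{ is odd for all } i\in J_k .
\end{equation}

Define $\nu_0=\la^*$ and $\nu_k=w_{J_k}\nu_{k-1}$. We claim that $\nu_k\equiv\la^*-\beta_k$ modulo $2Q$. Assume this for $k-1$, and put $J=J_k$. By \eqref{odd}, the vector $\nu_{k-1}-\rho_J$ has even pairing with all $\ca_j$, $j\in J$. So the reflections $s_j$, $j\in J$, preserve its class modulo $2Q$, and so does $w_J$. Since $w_J\rho_J=-\rho_J$, we get $\nu_k\equiv\nu_{k-1}-2\rho_J$. This proves the claim.

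By \eqref{total}, $\nu_K\equiv-\la$ modulo $2Q$. Both $\nu_K$ and $-\la$ belong to $W\la^*$. Their midpoint lies in $\la^*+Q$ and in the convex hull of $W\la^*$, so it is a weight of $V_{\la^*}$. Since $\la^*$ is minuscule, all these weights have the same length. Therefore $\nu_K=-\la$.

For $\nu\in W\la^*$ and $J\subset I$, we have
\[
\hgt(\nu-w_J\nu)=\sum_{\alpha\in R_J^+}\langle\nu,\ca\rangle\le|R_J^+|\le\hgt(2\rho_J).
\]
The last inequality is strict if $J$ contains two adjacent indices. Summing over $k$, we obtain
\[
\hgt(\la+\la^*)=\hgt(\nu_0-\nu_K)\le\sum_{k=1}^K|R^+_{J_k}|\le\hgt(\beta_K)=\hgt(\la+\la^*)-2\hgt(\gamma).
\]
Hence $\gamma=0$ and no $J_k$ contains two adjacent indices. By Lemma \ref{lem mult}, all roots of $P_i^\la(1,u)$ are negative and simple.

It remains to consider the smallest nontrivial modules which are not minuscule. These are the vector representation in type B$_r$, $r\ge3$, and the modules of dimensions $7$, $26$, $248$ in types G$_2$, F$_4$, E$_8$. In type G$_2$ the highest weight is fundamental, so it is separable by Theorem \ref{thm rank two}(1); see also \cite[Appendix A]{LM}. In the other three cases a solution of the Bethe ansatz equations is given in Appendix \ref{app}. \qed

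\subsection{Proof of Proposition \ref{prop sharp}}\label{sec proof sharp}
Here $G=\mathrm{SL}_5$. Move the first two marked points to $0$ and $\infty$. For $j\ge0$, the Wronskian of $1,x^2,x^4,x^6,x^{7+j}$ is a nonzero multiple of $x^{9+j}$. So there is a polynomial $h=x^7(h_0+\dots+h_kx^k)$ with $h_0h_k\neq0$, such that the nonzero roots of the Wronskian of $1,x^2,x^4,x^6,h$ are the other $k$ marked points.

Let $\phi(x)$ be the osculating flag of the curve $q(x)=(1,x^2,x^4,x^6,h(x))$. The exponents of $q$ are $0,2,4,6,7$ at $0$, they are $0,k+1,k+3,k+5,k+7$ at $\infty$, and they are $0,1,2,3,5$ at the other marked points. So $\phi$ is a horizontal curve with the required weights.

At a generic point, $\tau_i(x,u)$ is an invertible multiple of the determinant of the vectors $q(x),\dots,q^{(i-1)}(x)$ and $q(u),\dots,q^{(4-i)}(u)$. The vectors $q(x)-q(-x)$ and $q'(x)+q'(-x)$ are both proportional to the last coordinate vector. Hence $\tau_2$ and $\tau_3$ vanish on the curve $x+u=0$, and $\phi$ is degenerate. By Corollary \ref{cor count}, the corresponding eigenvalue is not the eigenvalue of any Bethe vector. So the Bethe vectors do not form a basis. \qed

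\appendix

\section{Solutions in types B, F$_4$, and E$_8$}\label{app}

We number the simple roots as in Bourbaki. In each case below, $\la=\la^*=\sum_i\delta_i\alpha_i$. We take $\bLa=(\la,\la)$ and $\bz=(\sqrt a,-\sqrt a)$, so that $T_i=(X-a)^{\la_i}$ with $X=x^2$. The solution has the form $y_i=p_i(X)$ with $\deg p_i=\delta_i$.

Direct substitution shows that the polynomials listed below satisfy
\begin{equation}\label{identity}
m_iT_i\prod_{j\ne i}p_j^{-a_{ij}}=(m_i+2\delta_i)\,p_i^2+2(a-3X)\,p_ip_i'+4X(a-X)\big(p_ip_i''-(p_i')^2\big),
\end{equation}
where primes denote derivatives in $X$. Equivalently,
\[
m_iT_i\prod_{j\in I}y_j^{-a_{ij}}=m_i+2\delta_i+\frac{d}{dx}\Big((a-x^2)\,\frac{d\log y_i}{dx}\Big).
\]
In each case the roots of $p_i$ are simple and different from $0$ and $a$. So $y_i$ has simple roots, and the right side has a double pole with zero residue at each of them. It follows that $\by$ is generic and satisfies \eqref{bae}.

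\medskip
{\bf Type B$_r$.} Here $\la=\omega_1$, $m_i=i(2r-i)$, $a=4r^2-1$, and
\[
p_i=X-4(r-i)^2+1,\qquad i=1,\dots,r .
\]

\medskip
{\bf Type F$_4$.} Here $\la=\omega_4$, $(m_i)=(16,30,42,22)$, $a=39$, and
\begin{align*}
p_1&=X-7, & p_2&=X^2-18X+21,\\
p_3&=X^3-33X^2+195X+69, & p_4&=X^2-34X+69 .
\end{align*}
The values of $p_i$ at $X=-1,0,10,39$ are nonzero and change sign $\deg p_i$ times. So the roots of $p_i$ are simple and different from $0$ and $a$.

\medskip
{\bf Type E$_8$.} Here $\la=\omega_8$, $(m_i)=(92,136,182,270,220,168,114,58)$, $a=31$, and
\begin{align*}
p_1&=X^2-16X+18,\\
p_2&=X^3-25X^2+129X-41,\\
p_3&=X^4-33X^3+306X^2-682X+144,\\
p_4&=X^6-51X^5+915X^4-6905X^3+20310X^2-15594X-656,\\
p_5&=X^5-45X^4+645X^3-3385X^2+5250X-474,\\
p_6&=X^4-40X^3+432X^2-1368X+711,\\
p_7&=X^3-36X^2+261X-360,\\
p_8&=X^2-33X+120 .
\end{align*}
The values of $p_i$ at $X=-1,0,1,2,5,10,15,20,31$ change sign $\deg p_i$ times, and those at $0$ and $31$ are nonzero. So again the roots of $p_i$ are simple and different from $0$ and $a$.

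\begin{thebibliography}{LMV}

\bibitem[BZ]{BZ} A. Berenstein, A. Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. {\bf 143} (2001), 77--128.

\bibitem[BP]{BP} M. Bolognesi, G. Pirola, \emph{Osculating spaces and diophantine equations}, with an appendix by P. Corvaja and U. Zannier, Math. Nachr. {\bf 284} (2011), 960--972.

\bibitem[CK]{CK} L. Casian, Y. Kodama, \emph{Toda lattice, cohomology of compact Lie groups and finite Chevalley groups}, Invent. Math. {\bf 165} (2006), 163--208.

\bibitem[FFR]{FFR} B. Feigin, E. Frenkel, N. Reshetikhin, \emph{Gaudin model, Bethe ansatz and critical level}, Comm. Math. Phys. {\bf 166} (1994), 27--62.

\bibitem[F]{F} E. Frenkel, \emph{Gaudin model and opers}, in: Infinite dimensional algebras and quantum integrable systems, Progr. Math. {\bf 237}, Birkh\"auser, 2005, 1--58.

\bibitem[IKR]{IKR} A. Ilin, J. Kamnitzer, L. Rybnikov, \emph{Gaudin models and moduli space of flower curves}, arXiv:2407.06424.

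\bibitem[K]{K} H. Kaji, \emph{On the tangentially degenerate curves}, J. London Math. Soc. (2) {\bf 33} (1986), 430--440.

\bibitem[LS]{LS} A. Leznov, M. Saveliev, \emph{Representation of zero curvature for the system of nonlinear partial differential equations $x_{\alpha,z\bar z}=\exp(kx)_\alpha$ and its integrability}, Lett. Math. Phys. {\bf 3} (1979), 489--494.

\bibitem[LM]{LM} K. Lu, E. Mukhin, \emph{On the Gaudin model of type G$_2$}, Commun. Contemp. Math. {\bf 21} (2019), 1850012.

\bibitem[LMV]{LMV} K. Lu, E. Mukhin, A. Varchenko, \emph{On the Gaudin model associated to Lie algebras of classical types}, J. Math. Phys. {\bf 57} (2016), 101703.

\bibitem[MV1]{MV1} E. Mukhin, A. Varchenko, \emph{Norm of a Bethe vector and the Hessian of the master function}, Compos. Math. {\bf 141} (2005), 1012--1028.

\bibitem[MV2]{MV2} E. Mukhin, A. Varchenko, \emph{Miura opers and critical points of master functions}, Cent. Eur. J. Math. {\bf 3} (2005), 155--182.

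\bibitem[MV3]{MV3} E. Mukhin, A. Varchenko, \emph{Multiple orthogonal polynomials and a counterexample to the Gaudin Bethe ansatz conjecture}, Trans. Amer. Math. Soc. {\bf 359} (2007), 5383--5418.

\bibitem[R]{R} L. Rybnikov, \emph{A proof of the Gaudin Bethe ansatz conjecture}, Int. Math. Res. Not. (2020), 8766--8785; arXiv:1608.04625.

\bibitem[SV]{SV} V. Schechtman, A. Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. {\bf 106} (1991), 139--194.

\bibitem[ScV]{ScV} I. Scherbak, A. Varchenko, \emph{Critical points of functions, $\sln_2$ representations, and Fuchsian differential equations with only univalued solutions}, Mosc. Math. J. {\bf 3} (2003), 621--645.

\bibitem[V]{V} A. Varchenko, \emph{Quantum integrable model of an arrangement of hyperplanes}, SIGMA {\bf 7} (2011), 032.

\end{thebibliography}

\end{document}
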